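# Beyond the LIL and the LSL: a series test for every distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gut, Jonsson and Stadtmüller found the moment condition under which delayed sums over windows of width such as $n/\log n$ obey a Gaussian strong law. We determine the upper and lower classes of delayed sums for every distribution, every boundary and every nondecreasing sequence of widths $a_n$ with bounded increments. For regular boundaries the criterion is the convergence of $\sum a_n^{-1}E[\pi_n\log(e/\pi_n)]$, where $\pi_n$ is the conditional probability that a random half of $2a_n$ observations has its sum above the boundary. The same expectation gives the tail of the scan statistic up to absolute constants. We also obtain a test for Erdős–Rényi maxima.

## 1. Introduction

Let $X,X_1,X_2,\dots$ be i.i.d. real random variables with partial sums $S_n$, and let $T_{n,n+k}=S_{n+k}-S_n$ be the *delayed sums*. Given widths $a_n$ and a boundary $c_n$, one wants to know whether
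$$P(T_{n,n+a_n}>c_n\ \text{i.o.})\tag{1.1}$$
equals 0 or 1. The same question arises for the maxima $M_n=\max_{0\le k\le n}T_{k,k+a_n}$.

For $a_n=n^\alpha$, Lai's *law of the single logarithm* (LSL) [18] characterizes by a moment condition the relation
$$\limsup_{n\to\infty}\frac{T_{n,n+a_n}}{\sqrt{2a_n(\log(n/a_n)+\log\log n)}}=\sigma\qquad\text{a.s.}$$
Gut, Jonsson and Stadtmüller [13] did the same for $a_n=n/L(n)$ with $L$ slowly varying, thereby joining the LSL to the *law of the iterated logarithm* (LIL). For logarithmic widths and a finite moment generating function there are the laws of Shepp [23] and of Erdős and Rényi [9], whose second-order terms were found in [5]. Semiexponential tails are treated in [19]. Frolov [11] unified the first-order laws under a one-sided Cramér condition, and Einmahl and Mason [8] proved one-sided lim sup results for arbitrary positive summands.

Exact tests, in the manner of Kolmogorov's test for the LIL, are known for the Wiener process [21, 12] and for asymptotically Gaussian fields [3]. They carry over to sums when a sufficiently accurate strong approximation is available [4]. We know of no such test for a general distribution.

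The difficulty is that exceedances come in clumps [1], whose size depends on their cause. Put $p=P(S_a>c)$, and consider the probability that one of $a$ consecutive windows of width $a$ exceeds $c$. It has order $p$ when a single large summand is responsible. It has order $p\log(1/p)$ in the Gaussian and Cramér ranges; see [10] for sharp results in the latter. Intermediate orders also occur (Example 5.2), and several causes may compete.

We show that these cases merge after conditioning on the unordered sample. For a random permutation of *any* list of numbers, the clump size is determined, up to absolute constants, by the exceedance probability of one window. Averaging over the sample then decides (1.1) with no assumption on $X$.

Section 2 contains the results, and Section 3 the proofs of the theorems. The corollaries are proved in Section 4, and Section 5 gives two examples.

Some ideas in the proof come from elsewhere. Conditioning on the sample is the principle of permutation tests, applied to scans in [2]. Combining a mesh of order $a/\log(1/p)$ with second moments goes back to Erdős's proof of Kolmogorov's test, and packing numbers at this mesh appear in [17]. Comparing a tail locally with a Gaussian tail of the same size is the theme of [6], which uses hypercontractivity, and of [16].

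## 2. Setup and main results

For $1\le a\le N$ and real $c$, let
$$\pi_N(a,c)=\binom Na^{-1}\#\Big\{I\subset\{1,\dots,N\}:\ |I|=a,\ \sum_{i\in I}X_i>c\Big\}.$$
With $\pi=\pi_{2a}(a,c)$ and the convention $0\cdot\infty=0$, define
$$H_r(a,c)=E\big[\pi\,(\log(e/\pi))^r\big],\qquad H=H_1.$$
The function $\phi(x)=x\log(e/x)$ is increasing and concave on $[0,1]$, and $E\pi=p=P(S_a>c)$. Hence $p\le H(a,c)\le\phi(p)$.

The widths are positive integers such that, for some integer $K$,
$$0\le a_{n+1}-a_n\le K.\tag{2.1}$$
This allows every growth rate from bounded to linear. We call the boundary *regular* if there is an $\eta>0$ with the following property: for all large $n$ and all $1\le k\le a_n$, at least $\eta k$ of the indices $m$ with $|m-n|<k$ satisfy
$$P(S_{a_m}-S_{a_n}\ge c_m-c_n)\ge\eta.\tag{2.2}$$
This excludes narrow dips of the boundary; see Remark 2.1.

For general boundaries we need blocks. Put $t_1=1$, $t_{s+1}=t_s+a_{t_s}$ and $N_s=4(t_{s+2}-t_s)$. Divide $B_s=[t_s,t_{s+1})$ into $h$ intervals $B_{s,h,1},\dots,B_{s,h,h}$ of equal length. A maximum over an empty set is 0.

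**Theorem 2.1.** *Let $X$ have any distribution, and assume (2.1).*

(i) *For a regular boundary, the probability (1.1) is 0 or 1 according as*
$$\sum_n\frac{H(a_n,c_n)}{a_n}\tag{2.3}$$
*converges or diverges.*

(ii) *For an arbitrary real sequence $c_n$, it is 0 or 1 according as*
$$\sum_{s\ge1}\sum_{h\ge1}e^{-h}\sum_{j=1}^hP\Big(\max_{n\in B_{s,h,j}}\pi_{N_s}(a_n,c_n)>e^{-h}\Big)\tag{2.4}$$
*converges or diverges.*

*Remark 2.1.* The boundary is regular in each of the following cases.

(a) The sequence $c_n$ is nondecreasing and $\inf_jP(S_j\le0)>0$. Then (2.2) holds for all $m\le n$. This covers all symmetric laws, and all centered laws attracted to a stable law of index in $(1,2]$.

(b) The law of $X$ is arbitrary, $c_n=g(a_n)$ with $g$ concave, and $a_n=\lfloor a(n)\rfloor$, where $0<a'\le1$ and $a'(y)\asymp a'(x)$ for $x\le y\le2x$. Indeed, compare a median of $S_j$ with $g(a_n+j)-g(a_n)$. By concavity, (2.2) holds with $\eta=1/2$ either whenever $a_m=a_n+j$ or whenever $a_m=a_n-j$. It also holds when $a_m=a_n$. Near $n$, consecutive values of $a_m$ are taken on runs of comparable length, so a fixed proportion of the indices qualify.

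For the maxima, a second term accounts for the changes of width.

**Theorem 2.2.** *Suppose that $a_n\le n$, $a_{n+1}-a_n\in\{0,1\}$ and $a_{2n}\le Ka_n$, and that (2.2) holds for all large $n$ and $n/2\le m\le n$. Then $P(M_n>c_n\ \text{i.o.})$ is 0 or 1 according as*
$$\sum_n\Big(\frac{H(a_n,c_n)}{a_n}+\frac{n(a_n-a_{n-1})}{a_n^2}H_2(a_n,c_n)\Big)\tag{2.5}$$
*converges or diverges.*

Behind both tests is an estimate for finite samples. Here is its stationary form. The symbol $\asymp$ denotes inequalities in both directions with positive constant factors.

**Theorem 2.3.** *For every distribution, all $n\ge a\ge1$ and all real $c$,*
$$P\Big(\max_{0\le k<n}T_{k,k+a}>c\Big)\asymp\min\Big\{1,\frac naH(a,c)\Big\},$$
*with absolute constants.*

*More generally, place i.i.d. copies of $X$ on $\mathbb Z^d$. Translate a box with sides $a_1,\dots,a_d$ and volume $a$ by all integer vectors with $0\le k_i<n_i$, where $n_i\ge a_i$. The probability that the sum over some translate exceeds $c$ is*
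$$\asymp\min\Big\{1,\ E\Big[\pi\prod_{i=1}^d\frac{n_i}{a_i}\min\{a_i,\log(e/\pi)\}\Big]\Big\},\qquad\pi=\pi_{2a}(a,c),$$
*with constants depending only on $d$.*

The series can often be written in familiar terms. In the range of the LIL and the LSL, the test splits into a moment condition and a series of Kolmogorov type. No variance or domain of attraction is needed.

**Corollary 2.1.** *Assume (2.1). Let $c_n>0$ be regular, with $S_{a_n}/c_n\to0$ in probability. Suppose that, for some $0<\delta<1$, some $C$ and all $m\le n$,*
$$\frac{a_n}{a_m}\le C\frac nm,\qquad\frac1C\Big(\frac nm\Big)^\delta\le\frac{c_n}{c_m}\le C\Big(\frac{a_n}{a_m}\Big)^{1-\delta}.\tag{2.6}$$
*Put $q_n=P(S_{a_n}>c_n,\ \max_{i\le a_n}X_i\le c_n/2)$. Then (1.1) is 0 if*
$$\sum_nP(X>c_n)<\infty\qquad\text{and}\qquad\sum_n\frac{q_n}{a_n}\log\frac e{q_n}<\infty,\tag{2.7}$$
*and it is 1 otherwise.*

Under Cramér's condition, one formula covers the Erdős–Rényi, LSL and LIL ranges.

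**Corollary 2.2.** *Let $X$ be nondegenerate with mean 0, and let $\Lambda(t)=\log Ee^{tX}$ be finite in a neighborhood of $[0,t_0]$. Put $\psi=\sup_t(tc-a\Lambda(t))$. Uniformly for $0\le c\le a\Lambda'(t_0)$,*
$$H_r(a,c)\asymp(1+\psi)^{r-1/2}e^{-\psi},\qquad r=1,2.$$
*In particular, under (2.1), the test for nondecreasing boundaries in this range is $\sum a_n^{-1}(1+\psi_n)^{1/2}e^{-\psi_n}$.*

## 3. Proofs of the theorems

In Sections 3.1–3.5 the sample is fixed. Let $x_1,\dots,x_N$ be real numbers, let $V\subset\mathbb Z^d$ be a set of $N$ sites, and let $\sigma:V\to\{1,\dots,N\}$ be a uniformly distributed bijection, with law $Q$. Write
$$Y_v=x_{\sigma(v)},\qquad Y(I)=\sum_{v\in I}Y_v,\qquad\pi(m,c)=Q(Y(I)>c)\quad\text{for }|I|=m.$$
Fix $0<\kappa\le1/2$. The positive constants $C$ and $\gamma$ may change from line to line. They never depend on $N$ or on the $x_i$.

### 3.1. Three known inequalities

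*Negative association* [15]. If $f_1,\dots,f_r\ge0$ are functions of disjoint groups of the $Y_v$, all increasing or all decreasing, then $E_Q\prod f_i\le\prod E_Qf_i$.

Chernoff's bounds therefore hold as under independence. Let $G$ be a monotone event, and let $Z$ count its occurrences on $r$ disjoint groups of sites. Then
$$\begin{aligned}Q(Z\le\varepsilon r/2)&\le e^{-\varepsilon r/8}&&\text{if }Q(G)\ge\varepsilon,\\ Q(Z\ge\varepsilon r/2)&\le e^{-\varepsilon r/12}&&\text{if }Q(G)\le\varepsilon/4.\end{aligned}\tag{3.1}$$

*Pruss's inequality* [22]. There is an absolute constant $C_0\ge1$ such that the partial sums $Z_j$ of any exchangeable sequence of length $2k$ satisfy
$$P\Big(\max_{j\le k}|Z_j|>C_0w\Big)\le C_0P(|Z_k|>w),\qquad w\ge0.\tag{3.2}$$

*Hypercontractivity.* Give the $m$-subsets of $\{1,\dots,N\}$ the uniform probability. Put $\Delta f(F)=\sum_\tau(f(F)-f(\tau F))$, where $\tau$ runs over all transpositions. If $\kappa N\le m\le(1-\kappa)N$, then
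$$\|e^{-t\Delta/N}f\|_2\le\|f\|_{1+e^{-\gamma t}},\qquad t\ge0,\tag{3.3}$$
with $\gamma=\gamma(\kappa)$. This is the logarithmic Sobolev inequality of Lee and Yau [20] for the Bernoulli–Laplace model, combined with [7, Theorem 3.5].

### 3.2. Moving the boundary

The first lemma says that a small block behaves normally even on a rare event.

**Lemma 3.1.** *Let $W\subset V$ with $|W|\ge\kappa N\ge k\ge1$. Let the event $B$ be invariant under permutations of the sites in $W$. Let $G$ be a monotone event depending on at most $k$ sites of $W$, with $Q(G)\ge\varepsilon$. Then*
$$Q(B)\le\frac2\varepsilon Q(B\cap G)+\xi,\qquad\text{where }\xi=\exp\Big(-\frac{\varepsilon\kappa N}{16k}\Big).$$

**Proof.** Place $r=\lfloor|W|/k\rfloor\ge\kappa N/(2k)$ copies of $G$ on disjoint groups in $W$, and let $Z$ count those that occur. By invariance, $E_Q[Z;B]=rQ(B\cap G)$. Now use
$$Q(B)\le Q(Z\le\varepsilon r/2)+\frac2{\varepsilon r}E_Q[Z;B]$$
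and (3.1). □

We need substitutes for the mean and the standard deviation. Consider an exchangeable sequence with partial sums $Z_j$. A pair $(\mu,w)$ with $w\ge0$ is a *$(k,\varepsilon)$-gauge* for it if each of the monotone events
$$\begin{aligned}G_1&=\{Z_k\le k\mu\},&G_3&=\{Z_j\ge j\mu-C_0w\text{ for all }j\le k\},\\ G_2&=\{Z_k\ge k\mu+w\},&G_4&=\{Z_j\le j\mu+C_0w\text{ for all }j\le k\}\end{aligned}$$
has probability at least $\varepsilon$.

A gauge exists if $\varepsilon\le1/(4C_0)$ and the sequence has length at least $2k$. Indeed, take $k\mu$ and $k\mu+w$ to be an $\varepsilon$-quantile and a $(1-\varepsilon)$-quantile of $Z_k$. Then $P(|Z_k-k\mu|>w)\le2\varepsilon$, so (3.2) gives
$$P(G_3\cap G_4)\ge1-2C_0\varepsilon.\tag{3.4}$$

**Lemma 3.2.** *Let $(\mu,w)$ be a $(k,\varepsilon)$-gauge under $Q$. Suppose that $\kappa N\le m,m'\le N/2$, that $|m-m'|\le k\le\kappa N$, and that $c'\le c+(m'-m)\mu+Lw$ with $L\ge0$. Then*
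$$\pi(m,c)\le C\big(\pi(m',c')+\xi\big),\qquad C=C(\varepsilon,L).$$

**Proof.** Subtracting $\mu$ from every $x_i$, we may assume that $\mu=0$. Write $u\prec v$ for $u\le2v/\varepsilon+\xi$. We apply Lemma 3.1 to events $B=\{Y(I)>y\}$. Taking $W=V\setminus I$ lets us add sites to $I$, and taking $W=I$ lets us remove sites.

Adding $k$ sites on which $G_2$ occurs, and then removing $k$ sites on which $G_1$ occurs, gives
$$\pi(m,y)\prec\pi(m+k,y+w)\prec\pi(m,y+w).$$
Adding $m'-m$ sites with $G_3$, or removing $m-m'$ sites with $G_4$, gives
$$\pi(m,y)\prec\pi(m',y-C_0w).$$
Use the first relation $\lceil L+C_0\rceil$ times, and then the second. □

### 3.3. A local maximal inequality

A *box* is a product of integer intervals. For a finite family $\mathcal F$ of pairs $(I,c)$, where $I\subset V$ is a box and $c$ is real, put
$$U(\mathcal F)=\bigcup_{(I,c)\in\mathcal F}\{Y(I)>c\}.$$

**Lemma 3.3.** *There is a $\theta_0=\theta_0(\kappa)>0$ with the following property. Let $h\ge1$, and let $I^*\subset V$ be a box with $|I^*|\le N/2$. Suppose that every $(I,c)\in\mathcal F$ satisfies*
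$$I\subset I^*,\qquad|I|\ge\kappa N,\qquad|I^*\setminus I|\le\theta_0N/h,\qquad\pi(|I|,c)\le e^{1-h}.$$
*Then $Q(U(\mathcal F))\le Ce^{-h}$, with $C=C(d)$.*

**Proof.** Put $\varepsilon=1/(4C_0)$, $\theta_0=\varepsilon\kappa/16$ and $k=\lfloor\theta_0N/h\rfloor$. If $k=0$, all the boxes equal $I^*$ and the claim is clear. Otherwise $\xi\le e^{-h}$.

Choose a $(k,\varepsilon)$-gauge $(\mu,w)$. Subtracting $\mu$ from each $x_i$ and $|I|\mu$ from each threshold, we may assume that $\mu=0$. Let $(I_0,c_0)\in\mathcal F$ have the smallest threshold.

Number the $2d$ faces of a box. Let $\mathcal C_s$ consist of all boxes $I\subset I^*$ with $|I^*\setminus I|\le k$ whose first $s$ faces lie in the corresponding faces of $I^*$. Put $Y_s^*=\max_{I\in\mathcal C_s}Y(I)$. We claim that, for all $y$,
$$Q(Y_s^*>y)\le\frac2\varepsilon Q(Y_{s+1}^*>y-C_0w)+\xi.\tag{3.5}$$

By symmetry, suppose that face $s+1$ is the upper face in the first direction. Order $\mathcal C_s$ by increasing position of this face, breaking ties in a fixed way. Let $\tau$ be the first box with $Y(I)>y$. Let $I'\in\mathcal C_{s+1}$ be obtained from $I$ by moving this face out to that of $I^*$. The event $\{\tau=I\}$ involves no site of $I'\setminus I$ and no site outside $I^*$.

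Place $G_3$ on $k$ sites outside $I^*$. Exchanging the first $|I'\setminus I|$ of these sites with $I'\setminus I$, we obtain
$$Q(\tau=I,\ G_3)\le Q\big(\tau=I,\ Y(I'\setminus I)\ge-C_0w\big)\le Q(\tau=I,\ Y_{s+1}^*>y-C_0w).$$
Sum over $I$, and apply Lemma 3.1 with $W=V\setminus I^*$ and $B=\{Y_s^*>y\}$. This proves (3.5).

Since $U(\mathcal F)\subset\{Y_0^*>c_0\}$ and $Y_{2d}^*=Y(I^*)$, iteration of (3.5) and Lemma 3.2 give
$$Q(U(\mathcal F))\le C\big(\pi(|I^*|,c_0-2dC_0w)+\xi\big)\le C\big(\pi(|I_0|,c_0)+\xi\big)\le Ce^{-h}.\qquad\square$$

### 3.4. Two windows

**Lemma 3.4.** *Let $\kappa N\le|I|\le(1-\kappa)N$, and let the event $A$ be determined by the set $\sigma(I)$. If $J\subset I$ or $J\supset I$, then*
$$E_Q\big[Q(A\mid\sigma(J))^2\big]\le Q(A)^{1+\gamma|I\triangle J|/N},\qquad\gamma=\gamma(\kappa).$$

**Proof.** Passing to complements if necessary, assume that $J\subset I$, and put $j=|I\setminus J|$. For a function $f$ on $s$-subsets, let $Df$ be the function on $(s-1)$-subsets obtained by averaging $f$ over supersets. The left-hand side equals $\|D^j1_A\|_2^2$.

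The operator $D^*D$ removes a random element and then inserts one of the $N-s+1$ available elements. Hence
$$D^*D=1-\frac{\Delta}{s(N-s+1)}.$$
If $\Delta f=zf$, it follows that $\|Df\|_2^2\le e^{-z/N^2}\|f\|_2^2$. Moreover $\Delta Df=zDf$, because $D$ commutes with transpositions. Distinct eigenspaces are orthogonal, so
$$\|D^j1_A\|_2\le\|e^{-j\Delta/(2N^2)}1_A\|_2.$$
Now apply (3.3) with $t=j/(2N)\le1$. □

Let $A=\{Y(I)>c\}$ and $A'=\{Y(I')>c'\}$, with both sizes as in the lemma. Given $\sigma(I\cap I')$, these are increasing events on disjoint sets of sites of a random permutation. They are therefore conditionally negatively correlated. The Cauchy–Schwarz inequality and Lemma 3.4 yield
$$Q(A\cap A')\le\sqrt{Q(A)Q(A')}\ \max\{Q(A),Q(A')\}^{\gamma|I\triangle I'|/N}.\tag{3.6}$$

### 3.5. Combining the estimates

Let $R\subset V$ be a box with $N=4|R|$. Suppose that every box in $\mathcal F$ lies in $R$ and has each side at least $\lambda$ times the corresponding side of $R$. Take $\kappa=\lambda^d/8$, so that $2\kappa N\le|I|\le N/4$.

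Rescale $R$ to the unit cube and identify a box with the positions of its $2d$ faces. Let $\rho$ be the resulting supremum distance in $[0,1]^{2d}$. Considering a face at which the distance is attained shows that
$$|I\triangle I'|\ge\lambda^d\rho(I,I')|R|.\tag{3.7}$$

Say that $(I,c)$ has *level* $h\in\{1,2,\dots\}$ if $e^{-h}<\pi(|I|,c)\le e^{1-h}$. Let $\mathcal N_h$ be the largest number of pairs of level $h$ in $\mathcal F$ whose boxes are at mutual distances greater than $1/h$.

**Theorem 3.1.** *For all $x_1,\dots,x_N$ and all such families,*
$$Q(U(\mathcal F))\asymp\sum_{h\ge1}e^{-h}\mathcal N_h,$$
*with constants depending only on $d$ and $\lambda$.*

**Proof.** For the upper bound, split the pairs of level $h$ into at most $C\mathcal N_h$ groups of diameter at most $\theta_0/(dh)$. If $I^*$ is the smallest box containing a group, every box $I$ of the group satisfies $|I^*\setminus I|\le2\theta_0|R|/h$. Apply Lemma 3.3 to each group.

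For the lower bound, choose separated families $\mathcal P_h$ attaining $\mathcal N_h$. Let $Z$ count the pairs in $\bigcup_h\mathcal P_h$ with $Y(I)>c$. Then $E_QZ\asymp\sum e^{-h}\mathcal N_h$.

Fix $(I,c)\in\mathcal P_h$, and let $(I',c')\in\mathcal P_g$ with $g\ge h$. By (3.6) and (3.7),
$$Q(Y(I)>c,\ Y(I')>c')\le Ce^{-(h+g)/2}e^{-\gamma h\rho(I,I')}.$$
For $s\ge1$, at most $C(sg/h)^{2d}$ members of $\mathcal P_g$ lie within distance $s/h$ of $I$. The sum of these probabilities over $(I',c')$ and $g$ is thus at most
$$Ce^{-h}\sum_{g\ge h}e^{-(g-h)/2}(g/h)^{2d}\le Ce^{-h}.$$
Hence $E_QZ^2\le CE_QZ$, and the Cauchy–Schwarz inequality gives $Q(Z>0)\ge\gamma E_QZ$. □

### 3.6. Independent summands

Now place i.i.d. copies of $X$ at the sites of $V$. Given the unordered sample, their law is $Q$. The conditional probabilities $\pi(m,c)$ are jointly distributed as the $\pi_N(m,c)$. We first show that the choice of $N$ is immaterial.

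**Lemma 3.5.** *Let $\omega>0$ be nondecreasing on $[1,\infty)$, with $\omega(ts)\le t^r\omega(s)$ for $s,t\ge1$. Put $\Phi(x)=x\,\omega(\log(e/x))$ and $\Phi(0)=0$. If $2a\le N\le a/\kappa$, then*
$$E\Phi(\pi_N(a,c))\asymp E\Phi(\pi_{2a}(a,c)),$$
*with constants depending only on $r$ and $\kappa$.*

**Proof.** Condition on the unordered sample of size $N$. Write $\pi=\pi_N(a,c)$ and $f=\pi_{2a}(a,c)$. Then $f=Q(Y(I)>c\mid\sigma(J))$, where $I\subset J$ have sizes $a$ and $2a$. In particular $E_Qf=\pi$, and we may assume that $\pi>0$.

With $\log^+=\max\{\log,0\}$, we have
$$\log(e/f)\le\log(e/\pi)\big(1+\log^+(\pi/f)\big),\qquad f\big(1+\log^+(\pi/f)\big)^r\le f+C\pi.$$
Thus $E_Q\Phi(f)\le C\Phi(\pi)$.

Conversely, Lemma 3.4 gives $E_Qf^2\le\pi^{1+\gamma}$, so that $E_Q[f;f\le2\pi^\gamma]\ge\pi/2$. When $f\le2\pi^\gamma$ we have $\log(e/\pi)\le C\log(e/f)$. Hence $\Phi(\pi)\le CE_Q\Phi(f)$. □

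A nonzero value of $\pi_{2a}(a,c)$ is at least $4^{-a}$, so that $\log(e/\pi_{2a})\le3a$. Let $b\asymp a$, fix $0<\beta\le1$, and write $\pi=\pi_N(a,c)$ with $N$ as above. The lemma with $\omega(h)=\min\{b,h\}^r$ gives
$$\begin{aligned}H_r(a,c)&\asymp\sum_he^{-h}\min\{b,h\}^r\,P(e^{-h}<\pi\le e^{1-h})\\&\asymp\sum_he^{-h}\min\{b,h\}^r\,P(\pi\ge\beta e^{-h}).\end{aligned}\tag{3.8}$$

Condition (2.2) concerns the law of $X$, whereas Theorem 3.1 concerns the sample. The next lemma connects them.

**Lemma 3.6.** *In the setting of Theorem 3.1, let $0<\eta\le1$. There are constants $\theta\in(0,\kappa]$, $\beta\in(0,1]$ and $C$, depending only on $d,\lambda,\eta$, and events $\Omega_h$ determined by the unordered sample, with the following properties.*

(a) *On $\Omega_h$, suppose that $(I,c)\in\mathcal F$ has level $h$, that $|m-|I||\le\theta N/h$, and that $P(S_m-S_{|I|}\ge c'-c)\ge\eta$. Then $\pi(m,c')\ge\beta e^{-h}$.*

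(b) $P(U(\mathcal F))\le C\sum_he^{-h}E[\mathcal N_h;\Omega_h]$.

The sizes $m$ in (a) lie in $[\kappa N,N/2]$, so (3.8) applies to them.

**Proof.** Put $\varepsilon=\eta/(4C_0)$ and $k=\lfloor\theta N/h\rfloor$. If $k=0$, let $\Omega_h$, and the event $\Gamma_h$ below, be the whole space. Then (a) is trivial.

Otherwise choose a $(k,\varepsilon)$-gauge $(\mu,w)$ for the i.i.d. sequence that satisfies (3.4). Let $\Omega_h$ be the event that this pair is a $(k,\varepsilon/4)$-gauge under $Q$.

(a) By (3.4), $|S_m-S_{|I|}-(m-|I|)\mu|\le C_0w$ with probability at least $1-\eta/2$. The hypothesis therefore forces $c'\le c+(m-|I|)\mu+C_0w$. On $\Omega_h$, Lemma 3.2 gives
$$e^{-h}\le C\big(\pi(m,c')+e^{-\varepsilon\kappa h/(64\theta)}\big),$$
where $C$ does not depend on $\theta$. For small $\theta$ this proves (a).

(b) Choose $r=\lceil h/(2\theta)\rceil$ disjoint groups of $k$ sites in $V\setminus R$. This is possible since $rk\le3N/4$. Let $\Gamma_h$ be the event that each of $G_1,\dots,G_4$ occurs on at least $\varepsilon r/2$ of the groups. By Chernoff's bound and (3.1), if $\theta$ is small, then
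$$P(\Gamma_h^c)\le4e^{-\varepsilon r/8}\le10^{-h},\qquad Q(\Gamma_h)\le e^{-\varepsilon r/12}\le10^{-h}\ \text{ off }\Omega_h.$$

The event $\Gamma=\bigcap_h\Gamma_h$ is independent of $U=U(\mathcal F)$ under $P$, so $P(U\cap\Gamma)\ge\frac89P(U)$.

Now condition on the unordered sample and split $U$ by levels. On $\Omega_h$ we bound the contribution of level $h$ by Theorem 3.1. Off $\Omega_h$ we bound it by $Q(\Gamma_h)$, and note that $Q(U)>e^{-h}$ if some pair has level $h$. This gives
$$Q(U\cap\Gamma)\le C\sum_he^{-h}\mathcal N_h1_{\Omega_h}+Q(U)\sum_h(e/10)^h.$$
The last sum is less than $1/2$. Taking expectations proves (b). □

### 3.7. Proof of Theorem 2.3

First let $n_i=a_i$. Take a box $R$ with sides $2a_i$ containing all the translates, and $\lambda=1/2$. All pairs have the same conditional probability $\pi$. If it is positive, they have a common level $h\asymp\log(e/\pi)$, and $\mathcal N_h\asymp\prod\min\{a_i,h\}$. The assertion follows from Theorem 3.1 and Lemma 3.5 with $\omega(h)=\prod\min\{a_i,h\}$.

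For general $n_i$, the event is covered by at most $\prod(2n_i/a_i)$ translates of the event just treated. It also contains at least $\prod(n_i/(3a_i))$ independent translates. Use the union bound and $1-(1-x)^m\asymp\min\{1,mx\}$. The one-dimensional form follows from $\log(e/\pi_{2a})\le3a$. □

### 3.8. Proof of Theorem 2.1

Let $U_s$ be the event that $T_{n,n+a_n}>c_n$ for some $n\in B_s$. Its windows lie in $R=(t_s,t_{s+2}]$. Thus the events $U_s$ with $s$ of a given parity are independent. By the Borel–Cantelli lemmas, (1.1) is 0 or 1 according as $\sum P(U_s)$ converges or diverges.

Put $b=a_{t_s}$. By (2.1), $b\le a_n\le|R|\le(K+2)b$ for $n\in B_s$. The distance between the windows indexed by $m,n\in B_s$ is $\asymp|m-n|/b$. Theorem 3.1 applies with $N=N_s$ and gives
$$P(U_s)\asymp\sum_he^{-h}E\mathcal N_h.\tag{3.9}$$

*Arbitrary boundaries.* Let $\nu_h$ be the number of intervals $B_{s,h,j}$ containing an index of level $h$. Let $\nu_h^*$ be the number containing an index of level at most $h$. Then
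$$\nu_h\asymp\mathcal N_h,\qquad\nu_h\le\nu_h^*\le\sum_{g\le h}(h/g+2)\nu_g.$$
Hence $\sum e^{-h}\nu_h^*\asymp\sum e^{-h}\mathcal N_h$. The expectation of the left-hand side is the $s$th term of (2.4), which proves (ii).

*Regular boundaries: the lower bound.* At most $C\mathcal N_h\,b/\min\{b,h\}$ indices in $B_s$ have level $h$. By (3.8) and (3.9),
$$\sum_{n\in B_s}\frac{H(a_n,c_n)}{a_n}\le CP(U_s).$$

*Regular boundaries: the upper bound.* Let $s$ be large, and work on $\Omega_h$. Choose $\mathcal N_h$ separated indices $n$ of level $h$, and put $k=\lceil\theta'b/h\rceil$. For a small constant $\theta'$, the sets $\{m:|m-n|<k\}$ are disjoint and lie in $B_s'=B_{s-1}\cup B_s\cup B_{s+1}$. By (2.1), their members also satisfy $|a_m-a_n|\le\theta N/h$.

By regularity and Lemma 3.6(a), each of these sets contains at least $\eta k$ indices with $\pi(a_m,c_m)\ge\beta e^{-h}$. Therefore
$$\mathcal N_h1_{\Omega_h}\le C\frac{\min\{b,h\}}b\,\#\{m\in B_s':\ \kappa N\le a_m\le N/2,\ \pi(a_m,c_m)\ge\beta e^{-h}\}.$$
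Lemma 3.6(b) and (3.8) now yield $P(U_s)\le C\sum_{m\in B_s'}H(a_m,c_m)/a_m$. This proves (i). □

### 3.9. Proof of Theorem 2.2

For large $j$, put $D_j=[2^j,2^{j+1})$ and $b=a_{2^j}$. Let $U_j$ be the event that $T_{k,k+a_n}>c_n$ for some $n\in D_j$ and some $0\le k\le b/2$. Its windows lie in $R=(0,(K+1)b]$.

The event that $M_n>c_n$ for some $n\in D_j$ is covered by $C2^j/b$ translates of $U_j$. It contains the translates by $2^{j-1}+i(K+1)b$ for all $i\ge0$ with $i(K+1)b+b/2\le2^{j-1}$. There are at least $\gamma2^j/b$ of these. They are independent, and involve only summands with indices in $(2^{j-1},2^{j+2})$. Apply the Borel–Cantelli lemmas to each residue class of $j$ modulo 3. It follows that $P(M_n>c_n\ \text{i.o.})$ is 0 or 1 according as
$$\sum_j\frac{2^j}{a_{2^j}}P(U_j)\tag{3.10}$$
converges or diverges.

The level of a pair does not depend on $k$. Hence $\mathcal N_h\asymp\min\{b,h\}\nu_h$, where $\nu_h$ is now the largest number of indices $n\in D_j$ of level $h$ whose widths differ pairwise by more than $b/h$. Give each index $m$ the weight
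$$\frac1m+(a_m-a_{m-1})\frac{\min\{b,h\}}b.$$
The indices of level $h$ in $D_j$ have at most $(2b/h+1)\nu_h$ distinct widths. Their total weight is therefore at most $C\nu_h$.

Conversely, to each of the $\nu_h$ separated indices $n$ attach the set
$$\{m\in[n/2,n]:\ a_n-a_m\le\theta b/h\}.$$
These sets are disjoint. On $\Omega_h$ their members satisfy $\pi(a_m,c_m)\ge\beta e^{-h}$, by Lemma 3.6(a). Each set either contains all integers in $[n/2,n]$, or contains $\lfloor\theta b/h\rfloor+1$ indices with $a_m-a_{m-1}=1$. In both cases its weight is at least $\theta$.

By Theorem 3.1, Lemma 3.6(b) and (3.8),
$$\gamma\sum_{m\in D_j}u_m\le P(U_j)\le C\sum_{m\in D_{j-1}\cup D_j}u_m,$$
where
$$u_m=\frac{H(a_m,c_m)}m+\frac{a_m-a_{m-1}}{a_m}H_2(a_m,c_m).$$
Since $2^j/b\asymp m/a_m$ in these sums, (3.10) and (2.5) converge together. □

## 4. Proofs of the corollaries in Section 2

For a random variable $\pi\in[0,1]$ with mean $p>0$, Jensen's inequality under the size-biased law gives
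$$E\phi(\pi)\ge p\log(ep/E\pi^2).\tag{4.1}$$
Now $E\pi_N(a,c)^2$ is the probability that the sums over two independent random $a$-subsets of $\{1,\dots,N\}$ both exceed $c$. Their overlap $b$ is hypergeometric with mean $a^2/N$. Given $b$, this probability is at most
$$P(S_b>c-y)+P(S_a>c)P(S_{a-b}>y)\tag{4.2}$$
for every $y$, as one sees by splitting according to the sum over the overlap.

### 4.1. Proof of Corollary 2.1

By (2.6), the convergence of $\sum P(X>uc_n)$ does not depend on $u>0$. Write $a,c,q$ for $a_n,c_n,q_n$, and put $p_n=P(S_{a_n}>c_n)$. Define $\tilde\pi_N$ like $\pi_N(a,c)$, but count only subsets all of whose values are at most $c/2$. Then $E\tilde\pi_N=q$.

*Sufficiency.* Unless one of the $2a$ values exceeds $c/2$, we have $\pi_{2a}=\tilde\pi_{2a}$. Hence $H(a,c)\le2aP(X>c/2)+\phi(q)$, and (2.7) implies that (2.3) converges.

*Necessity.* Suppose that (2.3) converges. Then $\sum p_n/a_n<\infty$. By (3.2), for large $n$,
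$$P\Big(\max_{j\le a}|S_j|\le c/20\Big)\ge\frac12.\tag{4.3}$$
Letting one summand exceed $2c$ while the others behave as in (4.3) gives $p_n\ge aP(X>2c)/2$. So the first series in (2.7) converges.

By (2.6), we can fix an integer $M$ such that $n^-=\lfloor n/M\rfloor$ and $n^+=Mn$ satisfy
$$c_{n^-}\le c/20,\qquad c_{n^+}\le sc/16,\qquad\text{where }s=\lfloor a_{n^+}/a\rfloor\le CM.$$
Since $\sum p_{n^\pm}/a_n<\infty$, it suffices to prove that, for large $n$,
$$\phi(q)\le C\big(H(a,c)+p_{n^-}+p_{n^+}+n^{-2}\big).\tag{4.4}$$
As $\phi(q)\le Cq^{3/4}$, we may assume that $q\ge n^{-3}$ and $p_{n^\pm}\le q^{3/4}$.

By (4.3) and Ottaviani's inequality, $P(\max_{j\le a_{n^-}}S_j>c/10)\le2p_{n^-}$. Stopping at the first passage above $c/10$, as in the Hoffmann-Jørgensen inequality, we get
$$P\Big(S_b>3c/4,\ \max_{i\le b}X_i\le c/2\Big)\le(2p_{n^-})^2\le4q^{3/2},\qquad b\le a_{n^-}.$$
Also by (4.3), $p_{n^+}\ge\frac12P(S_a>c/8)^s$, and therefore
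$$P(S_j>c/4)\le2P(S_a>c/8)\le4q^\gamma,\qquad j\le a.$$

Fix an integer $L\ge2$ with $2a/L\le a_{n^-}$ for all large $n$, and take $N=La$. By (2.6), $a_n$ grows at least like a power of $n$. The overlap therefore exceeds $2a/L$ with probability at most $e^{-a/(3L)}\le q$. The truncated version of (4.2), with $y=c/4$, gives
$$E\tilde\pi_N^2\le q^2+4q^{3/2}+4q^{1+\gamma}.$$
By Lemma 3.5, the monotonicity of $\phi$ and (4.1), we obtain $CH(a,c)\ge q(\gamma\log(1/q)-C)$. Together with $H(a,c)\ge q$, this proves (4.4). □

### 4.2. Proof of Corollary 2.2

Let $\Lambda'(t)=c/a$. Exponential tilting and the Berry–Esseen theorem give the standard uniform estimate $p\asymp(1+\psi)^{-1/2}e^{-\psi}$; see [14]. The first half of the proof of Lemma 3.5, with $p$ in place of $\pi$, gives $H_r\le Cp(\log(e/p))^r$. This is the upper bound.

Put $\zeta=\Lambda(t)-2\Lambda(t/2)$, so that $a\zeta\asymp at^2\asymp\psi$. Apply Chernoff's bound with parameter $t/2$ to the total of two subset sums with overlap $b$. Both sums exceed $c$ with probability at most $e^{-\psi-(a-b)\zeta}$.

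For $N=2a$ we have $P(b>3a/4)\le e^{-a/8}$, and $\psi\le Ca$. Hence $E\pi_{2a}^2\le2e^{-(1+\gamma)\psi}$. Now (4.1) and $H\ge p$ give $H\ge\gamma(1+\psi)p$. Finally, $H_2\ge H^2/p$. The last assertion follows from Remark 2.1(a). □

## 5. Further examples

The first example has the typical windows of [13], but infinite variance.

*Example 5.1.* Let $X$ be stable with $Ee^{tX}=\exp(t^\alpha)$ for $t\ge0$, where $1<\alpha<2$. Take $a_n=\lfloor n/\log n\rfloor$ and
$$c_n=\alpha\,a_n^{1/\alpha}\Big(\frac{\psi_n}{\alpha-1}\Big)^{1-1/\alpha},\qquad\psi_n=2\log\log n+u\log\log\log n.$$
The classical tail estimate [24, Section 2.5] gives $p_n\asymp\psi_n^{-1/2}e^{-\psi_n}$. Also $p_n-q_n\le a_nP(X>c_n/2)=O(n^{-3})$. By Corollary 2.1, the probability (1.1) is 0 if and only if $u>3/2$.

The second example shows that $H$ can be replaced neither by $p$ nor by $\phi(p)$.

*Example 5.2.* Let $X$ be bounded below, with mean 0, variance 1 and $P(X>x)\asymp e^{-\sqrt x}$ for $x\ge0$. For $2<\beta<12/5$, take
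$$a_n=\lfloor(\log n)^\beta\rfloor,\qquad\sqrt{c_n}=\log n+\tfrac18(\log n)^{\beta-2}+u\log\log n.$$
We show that (1.1) is 0 if and only if $u>\beta-1$. Replacing $H$ by $p$ or by $\phi(p)$ would give the incorrect critical values 1 and 2.

*The tail.* For large $c$ and $1\le a\le c^{6/5}$, we claim that
$$P(S_a>c)\asymp a\exp\big(-\sqrt c+a/(8c)\big).\tag{5.1}$$
Taylor's formula gives
$$E[e^{tX};X\le c/2]=\exp\big(t^2/2+O(c^{-3/2})\big),\qquad0\le t\le1.3/\sqrt c.\tag{5.2}$$
By (5.2) with $t=1.3/\sqrt c$, the case in which no summand exceeds $c/2$ is negligible. So is the case of two such summands, which has probability $O(a^2e^{-\sqrt{2c}})$.

The remaining probability is
$$\asymp ae^{-\sqrt c}E\Big[e^{g(S_{a-1})};\ \max_{i<a}X_i\le c/2\Big],\qquad g(s)=\sqrt c-\sqrt{\max\{c-s,c/2\}}.$$
For $|s|\le c^{3/4}$, the functions $g(s)$ and $s/(2\sqrt c)$ differ by $O(1)$. Both are at most $s/\sqrt c-0.4c^{1/4}$ for $s>c^{3/4}$, and at most $-c^{1/4}/3$ for $s<-c^{3/4}$. By (5.2), these two ranges contribute $o(1)$ to the expectation. Thus $g(s)$ may be replaced by $s/(2\sqrt c)$, and (5.1) follows from (5.2).

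*The clumps.* Let $a=a_n$, $c=c_n$, $p=P(S_a>c)$ and $k=\lfloor c\rfloor$. Since $\inf_jP(S_j\ge0)>0$, Ottaviani's argument at each end of the window, followed by (5.1), gives
$$P\Big(\max_{0\le j\le k}T_{j,j+a}>c\Big)\le CP(S_{a+k}>c)\le Cp.$$
By the union bound and Theorem 2.3, $H(a,c)\le C(a/c)p$.

For the reverse bound, use (4.2) with $N=2a$ and $y=a/(24\sqrt c)$. If $b\le2a/3$, then (5.1) and (5.2) give
$$P(S_b>c-y)\le Cpe^{-a/(48c)},\qquad P(S_{a-b}>y)\le Ce^{-y^2/(2a)}.$$
Also $P(b>2a/3)\le e^{-a/18}$. Hence $E\pi_{2a}^2\le Cpe^{-\gamma a/c}$, and (4.1) shows that $H(a,c)\asymp(a/c)p$.

The terms of (2.3) are therefore $\asymp n^{-1}(\log n)^{\beta-2-u}$, which proves the assertion.
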